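\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\A{\mathcal A}\def\B{\mathcal B}\def\D{\mathcal D}\def\E{\mathcal E}
\def\F{\mathcal F}\def\G{\mathcal G}\def\h{\mathcal H}\def\J{\mathcal J}
\def\K{\mathcal K}\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cS{\mathcal S}\def\W{\mathcal W}\def\X{\mathcal X}\def\Y{\mathcal Y}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}

\begin{document}
\title[Beyond the complete intersection theorem]{The maximum size of a $t$-intersecting uniform family that is not a subfamily of a Frankl or Hilton--Milner family}
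\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kohayakawa found the largest intersecting $k$-uniform families that lie neither in a star nor in a Hilton--Milner family. For $t$-intersecting families on $n$ points, the corresponding problem has been solved only for $n$ at least quadratic in $k$. We solve it for all $n$, $k$ and $t$, and determine all extremal families. In particular, we settle a problem of Wen and Lv. We also determine, for all parameters, the largest $t$-intersecting families that lie in no Frankl family. This is an exact stability theorem for the complete intersection theorem of Ahlswede and Khachatrian.
\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. A family $\F\subseteq\binom{[n]}k$ is \emph{$t$-intersecting} if any two of its members share at least $t$ points. A \emph{copy} of $\F$ is its image under a permutation of $[n]$. Throughout, we put
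\[
d=k-t,\qquad u=n-2k+t,\qquad\text{so that}\qquad n=t+u+2d.
\]
For $0\le r\le d$, the \emph{Frankl family} $\A_r$ consists of the $k$-sets with at least $t+r$ points in $[t+2r]$. The Erd\H os--Ko--Rado theorem~\cite{EKR} says that the star $\A_0$ is a largest $t$-intersecting family when $n$ is large. For general $n$ we have the following.

\begin{theorem}[The complete intersection theorem~\cite{AK97}]
If $n>2k-t$ and $\F\subseteq\binom{[n]}k$ is $t$-intersecting, then $|\F|\le\max_r|\A_r|$.
\end{theorem}

To describe what is known beyond this theorem, we need some more families. For $2\le y\le d+1$, let
\begin{align*}
\G_y&=\{F:[t]\subseteq F,\ F\cap[t+1,t+y]\ne\emptyset\}\cup\{F:|F\cap[t]|=t-1,\ [t+1,t+y]\subseteq F\},\\
\J&=\{F:[t]\subseteq F,\ F\cap[t+1,k]\neq\emptyset\}\cup\{F:[t]\cup\{k+1,k+2\}\subseteq F\}\\
&\qquad\cup\{([k]\setminus\{x\})\cup\{z\}:x\in[t],\ z\in\{k+1,k+2\}\},
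\end{align*}
where $F$ ranges over $\binom{[n]}k$. Thus $\G_2=\A_1$, and $\h:=\G_{d+1}$ is the \emph{Hilton--Milner family}. We have
\begin{align}
|\G_y|&=\binom{n-t}{d}-\binom{n-t-y}{d}+t\binom{n-t-y}{d+1-y},\label{eq:G}\\
|\J|&=\binom{n-t}{d}-\binom{n-k-1}{d}-\binom{n-k-2}{d-1}+2t.\label{eq:J}
\end{align}
If $n>(t+1)(d+1)$, then the largest size of a $t$-intersecting family that lies in no star is $\max\{|\A_1|,|\h|\}$. This is due to Hilton and Milner~\cite{HM} for $t=1$, to Frankl~\cite{F78} for large $n$, and to Ahlswede and Khachatrian~\cite{AK96} in general. For $t=1$, the next step is also known.

\begin{theorem}[Han and Kohayakawa~\cite{HK}]\label{thm:HK}
Let $t=1$, $k\ge3$ and $n>2k$. If an intersecting family $\F\subseteq\binom{[n]}k$ lies in no copy of $\A_0$ or $\h$ and, when $k=3$, in no copy of $\A_1$, then $|\F|\le|\J|$. Equality holds only for copies of $\J$ and, when $k=4$, of $\A_1$ and $\G_3$.
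\end{theorem}

Further levels for $t=1$ were obtained by Kostochka and Mubayi~\cite{KM}, Kupavskii~\cite{Kup}, and Huang and Peng~\cite{HP}. Han and Kohayakawa proposed extending their theorem to $t>1$.

\begin{question}\label{q}
How large can a $t$-intersecting family in $\binom{[n]}k$ be if it lies in no copy of $\A_0$, $\A_1$ or $\h$? What are the extremal families?
\end{question}

The classification of Cao, Lv and Wang~\cite{CLW} gives the answer for $n\ge t+\max\{\binom{t+2}2,\frac{d+2}2\}(d+1)^2$. Recently, Wen and Lv~\cite[Corollary 1.8]{WL} showed that the answer is $\J$ when $d\ge4$ and $n\ge t+6\max\{(t+2)^2,kd\}$. They asked~\cite[Problem 2]{WL} whether the bound $|\J|$ holds for all $t,d\ge2$ and $n\ge Ckt$, with $C$ an absolute constant.

We answer Question~\ref{q} for all parameters. Some cases are immediate. If $d\le1$, no such family exists. If $u\le0$, then all of $\binom{[n]}k$ is $t$-intersecting. If $u=1$ and $t,d\ge2$, then the answer is $\A_d$, by the Erd\H os--Ko--Rado theorem applied to the complements. Hence \emph{we assume from now on that $t,d,u\ge2$}.

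This range has a symmetry. Replace each set by its complement and reverse the order of $[n]$. This turns a $t$-intersecting family $\F\subseteq\binom{[n]}k$ into a $u$-intersecting family $\F^*\subseteq\binom{[n]}{n-k}$, its \emph{dual}. Duality preserves $d$, exchanges $t$ and $u$, and exchanges $\A_r$ and $\A_{d-r}$.

\begin{definition}[$W_r$, $\B_r$, $\K$, $\h^*$, $\K^*$]
For $0\le r\le d$, let $W_r=[t+r-1]\cup[t+2r+1,k+r+1]$. For $1\le r\le d-1$, let
\[
\B_r=\{W_r\}\cup\{F\in\A_r:|F\cap W_r|\ge t\}.
\]
Let $\K=\G_3$ if $d=3$, and $\K=\J$ otherwise. We write $\h^*,\K^*\subseteq\binom{[n]}k$ for the duals of the families $\h$ and $\K$ formed with the parameters $(n,n-k,u)$.
\end{definition}

Duality exchanges $\B_r$ and $\B_{d-r}$, and
\begin{equation}\label{eq:B}
|\B_r|=|\A_r|-\binom{t+r-1}{r}\binom{u+d-r-1}{d-r}+1.
\end{equation}
If $d=2$, then $\K=\K^*=\B_1$. If $d=3$, then $|\G_3|-|\J|=(t-1)(n-k-2)>0$. So $|\J|\le|\K|$ always. Call a family \emph{classical} if it lies in a copy of one of $\A_0,\dots,\A_d$, $\h$, $\h^*$. The following is the main result.

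\begin{theorem}\label{thm:main}
Let $t\ge2$, $k\ge t+2$ and $n\ge2k-t+2$. If $\F\subseteq\binom{[n]}k$ is $t$-intersecting and not classical, then
\[
|\F|\le m:=\max\{|\B_1|,\dots,|\B_{d-1}|,|\K|,|\K^*|\}.
\]
The families on the right are $t$-intersecting and not classical, and equality holds only for copies of them.
\end{theorem}

The maximum is easy to evaluate. Put
\[
\theta=\frac{(d+1)(t-1)}{t+u-2}.
\]
By~\eqref{eq:sizes} below, both $|\A_{r}|-|\A_{r-1}|$ and $|\B_{r}|-|\B_{r-1}|$ have the sign of $\theta-r$. So in both sequences the maximum is attained at the available index closest to $\lfloor\theta\rfloor$. Theorem~\ref{thm:main} gives the complete answer to Question~\ref{q}.

\begin{corollary}\label{cor:HK}
Let $t\ge2$, $k\ge t+2$ and $n\ge2k-t+2$. The maximum size of a $t$-intersecting family in $\binom{[n]}k$ that lies in no copy of $\A_0$, $\A_1$ or $\h$ is
\[
\max\{|\K|,|\B_1|,|\A_2|,\dots,|\A_d|\},
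\]
and it is attained only by copies of these families. If $n\ge6kt$, it is attained only by copies of $\K$.
\end{corollary}

Thus the problem of Wen and Lv has a positive answer, with $C=6$, whenever $k\ne t+3$. For $k=t+3$ the family $\J$ must be replaced by $\G_3$; for large $n$ this exception can already be seen from~\cite{CLW}. We also obtain the analogue of the Hilton--Milner theorem for the complete intersection theorem.

\begin{corollary}\label{cor:AK}
Let $t\ge2$, $k\ge t+2$ and $n\ge2k-t+2$. The maximum size of a $t$-intersecting family in $\binom{[n]}k$ that lies in no copy of a Frankl family is
\[
\max\{|\h|,|\h^*|,|\B_1|,\dots,|\B_{d-1}|\},
\]
and it is attained only by copies of these families.
\end{corollary}

The closest earlier result outside the range of~\cite{AK96} appears to be that of Ellis, Keller and Lifshitz~\cite{EKL}. For fixed $t$, and $k/n$ bounded away from $0$ and $1/2$, they show that a nearly maximum family is close to a Frankl family, with bounds that are sharp up to constant factors.

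The proof uses several known ideas. The exchanges in Section~\ref{sec:exch}, and their application to complements, come from the generating set method of Ahlswede and Khachatrian~\cite{AK96,AK97}. The uncrossing in Section~\ref{sec:two} is in the spirit of Wang and Zhang~\cite{WZ}. Undoing a shift by proving that a graph is connected follows~\cite{HK}.

\section{Proof of Theorem~\ref{thm:main} for stable families}

We write $F-x+y$ for $(F\setminus\{x\})\cup\{y\}$. The \emph{shift} $S_{ij}$ replaces each $F\in\F$ with $j\in F$, $i\notin F$ and $F-j+i\notin\F$ by $F-j+i$. It preserves the size of a family, inclusion between families, and the $t$-intersecting and cross-intersecting properties (see~\cite{F87}). A family is \emph{stable} if it is fixed by all $S_{ij}$ with $i<j$. Write $F\le G$ if, for every $x$, the $x$th smallest element of $F$ is at most that of $G$. The stable families are the down-sets of this order, and duals of stable families are stable.

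Call a family \emph{listed} if it is a copy of one of $\B_1,\dots,\B_{d-1},\K,\K^*$. Call it \emph{optimal} if it has maximum size among all non-classical $t$-intersecting families in $\binom{[n]}k$. Both notions are invariant under duality. In this section we prove the following.

\begin{proposition}\label{prop:stable}
Every stable optimal family is listed.
\end{proposition}

\subsection{Witnesses}
Let
\[
V_0=[k+2]\setminus\{t,k+1\}\qquad\text{and}\qquad V_d=[k-2]\cup\{k,t+2d+1\}.
\]
These sets correspond to each other under duality, and $W_0\le V_0$ and $W_d\le V_d$. We call $V_0,W_1,\dots,W_{d-1},V_d$ the \emph{witnesses}. Let $\W$ be the family of $k$-sets that are $\le$ some witness. Note that
\begin{equation}\label{eq:wit}
F\notin\A_r\iff F\ge W_r,\qquad\qquad [t]\nsubseteq F\nsubseteq[k+1]\iff F\ge V_0.
\end{equation}

\begin{fact}\label{fact:W}
A family containing $\W$ is not classical. A stable non-classical $t$-intersecting family contains $\W$.
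\end{fact}

\begin{proof}
Suppose that $\F$ and $\cS$ are stable and $\F\subseteq\pi\cS$ for a permutation $\pi$. If $i<j$ and $\pi^{-1}(i)>\pi^{-1}(j)$, then $\F=S_{ij}(\F)\subseteq S_{ij}(\pi\cS)=(i\,j)\pi\cS$. Sorting $\pi$ in this way gives $\F\subseteq\cS$. The families $\A_r$, $\h$, $\h^*$ and $\W$ are stable, and $W_r\notin\A_r$, $V_0\notin\h$ and $V_d\notin\h^*$. The first assertion follows.

Now let $\F$ be as in the second assertion. By~\eqref{eq:wit}, it contains every $W_r$. Since $W_0\in\F$, the members of $\F$ that contain $[t]$ meet $[t+1,k+1]$. So a member of $\F\setminus\h$ is $\ge V_0$, and $V_0\in\F$. Dually, $V_d\in\F$.
\end{proof}

By inspection, $\B_r$, $\J$ and $\G_y$ $(3\le y\le d)$ are stable, $t$-intersecting and contain all witnesses. So listed families are not classical, and optimal families have size at least $m$.

We can now dispose of the case $d=2$ of Proposition~\ref{prop:stable}. Here $\F\supseteq\W$ contains $[t]\cup P$ for $P=\{t+3,t+4\}$ and for every pair $P\subseteq[t+1,t+5]$ that meets $\{t+1,t+2\}$. A member of $\F$ that misses $c\ge1$ points of $[t]$ has $c+2$ points outside $[t]$, and these include $c$ points of each such $P$. This forces $c=1$, and the three points are $t+1$, $t+2$ and one of $t+3$, $t+4$. The members containing $[t]$ meet both $W_0$ and $V_0$ in at least $t$ points. Hence $\F\subseteq\J=\B_1$, as required. For the rest of this section, $d\ge3$.

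\subsection{Between two consecutive Frankl families}\label{sec:two}
Let $p,q\ge0$ with $p+q=d-1$. Put $M=[t+2p]$ and $N=[t+2p+3,n]$, so that $|N|=u+2q$. We encode $F$ by the pair $(R,Z)=(M\setminus F,\,N\cap F)$. This identifies
\[
\X:=\A_{p+1}\setminus\A_p\ \text{ with }\ \tbinom M{p+1}\times\tbinom Nq,\qquad
\Y:=\A_p\setminus\A_{p+1}\ \text{ with }\ \tbinom Mp\times\tbinom N{q+1}.
\]
The sets encoded by $(R,Z)\in\X$ and $(R',Z')\in\Y$ share $t-1+|R\cap R'|+|Z\cap Z'|$ points. Call them \emph{adjacent} if this number is $t-1$. Put $c_p=|\A_p\cap\A_{p+1}|$ and
\[
P=\tbinom{t+2p}p,\quad a=\tbinom{t+p-1}p,\quad\alpha=\tfrac{t+p}{p+1},\qquad
Q=\tbinom{u+2q}q,\quad b=\tbinom{u+q-1}q,\quad\beta=\tfrac{u+q}{q+1}.
\]
Members of $\X$ have $\beta ab$ neighbours, and members of $\Y$ have $\alpha ab$. Since $W_p\in\X$ and $W_{p+1}\in\Y$, we have, whenever the families are defined,
\begin{equation}\label{eq:sizes}
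\begin{aligned}
|\A_p|&=c_p+\beta PQ,&|\B_p|&=c_p+1+\beta(PQ-ab),\\
|\A_{p+1}|&=c_p+\alpha PQ,\qquad&|\B_{p+1}|&=c_p+1+\alpha(PQ-ab).
\end{aligned}
\end{equation}
The definitions also make sense for $d=2$. Note that $\alpha-\beta$ has the sign of $\theta-(p+1)$.

\begin{lemma}\label{lem:two}
Let $1\le p\le d-2$. If a $t$-intersecting family $\F\subseteq\A_p\cup\A_{p+1}$ has at least two members in each of $\X$ and $\Y$, then $|\F|<\max\{|\B_p|,|\B_{p+1}|\}$.
\end{lemma}

\begin{proof}
Let $\gamma=\max\{\alpha,\beta\}$. Consider the pairs $A\subseteq\X$, $B\subseteq\Y$ with $|A|,|B|\ge2$ and no edge between $A$ and $B$. Choose one with $|A|+|B|$ maximum and, subject to this, with $|A|$ minimum. We must show that $|A|+|B|<1+\gamma(PQ-ab)$. The sets $R\cup Z$ arising from $A$ and from $B$ are cross-intersecting. So we may assume that $A$ and $B$ are stable under the shifts within $M$ and within $N$.

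We claim that one of the two coordinates is constant on $A$ or on $B$. Suppose not. Then $A$ contains $(R_0,Z_0)$, $(R_1,Z_0)$ and $(R_0,Z_1)$, where $R_0<R_1$ and $Z_0<Z_1$ are the two smallest sets of the relevant sizes. Let $\sigma$ transpose two consecutive points of $M$. It either fixes $R_0$ or exchanges $R_0$ and $R_1$, so $|A\cap\sigma A|\ge2$. The same holds for transpositions of consecutive points of $N$, and for $B$. The pairs $(A\cap\sigma A,B\cup\sigma B)$ and $(A\cup\sigma A,B\cap\sigma B)$ span no edges, and their sizes add up to $2(|A|+|B|)$. So both are maximum, and $\sigma A=A$ by minimality. As this holds for all such $\sigma$, we get $A=\X$ and $B=\emptyset$, a contradiction.

The remaining argument does not use the minimality of $|A|$. So, by the symmetry $(t,p)\leftrightarrow(u,q)$, we may assume that $A=\Delta\times\{Z\}$ or $A=\{R\}\times\Delta$. Fix $Z$ or $R$, and let $\Delta\neq\emptyset$ vary. Let $\varphi(\Delta)$ be $|A|$ plus the number of members of $\Y$ with no neighbour in $A$. It suffices to show that $\varphi(\Delta)<1+\gamma(PQ-ab)$ whenever $|\Delta|\ge2$.

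Suppose otherwise. Single sets give $\varphi=1+\beta(PQ-ab)$, so the maximum of $\varphi$ is attained by some $\Delta$ with $|\Delta|\ge2$. Take a largest such $\Delta$. We may assume that it is stable. For each transposition $\sigma$ of consecutive points we have $\Delta\cap\sigma\Delta\ne\emptyset$ and
\[
\varphi(\Delta\cup\sigma\Delta)+\varphi(\Delta\cap\sigma\Delta)\ge2\varphi(\Delta).
\]
Hence $\sigma\Delta=\Delta$ for all $\sigma$, and $\Delta$ consists of all sets of its size. In the two cases, $\varphi(\Delta)$ equals
\begin{equation}\label{eq:full}
\alpha P+\beta P(Q-b)\qquad\text{or}\qquad Q+\beta Q(P-a).
\end{equation}
Now $a/P=\prod_{i=0}^{p-1}\frac{t+i}{t+p+1+i}\le\frac t{t+p+1}$, so $P/(P-a)\le\alpha+\frac12$. Also $b\ge u+q-1\ge\beta+\frac12$. Therefore
\[
\frac{b(P-a)}P\ge\frac{\beta+1/2}{\alpha+1/2}\ge\frac\beta\gamma,\qquad\text{and symmetrically}\qquad\frac{a(Q-b)}Q\ge\frac\alpha\gamma.
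\]
Using $Q-b\ge1$, we obtain
\begin{align*}
\gamma(PQ-ab)&=\gamma P(Q-b)+\gamma b(P-a)\ge\gamma P(Q-b)+\beta P\ge\beta P(Q-b)+\gamma P,\\
\gamma(PQ-ab)&=\gamma Q(P-a)+\gamma a(Q-b)\ge\beta Q(P-a)+\alpha Q.
\end{align*}
So both numbers in~\eqref{eq:full} are at most $\gamma(PQ-ab)$, a contradiction.
\end{proof}

\subsection{Exchanging sets}\label{sec:exch}
Fix a stable optimal family $\F$. It contains $\W$, and no set can be added to it without destroying the $t$-intersecting property.

\begin{fact}\label{fact:sym}
For $0\le p\le d-1$, the family $\F$ is not invariant under all permutations of $[t+2p]$ and of $[t+2p+3,n]$. It is not invariant under all permutations of $[t+3,n]$.
\end{fact}

\begin{proof}
Such permutations can map $W_p\in\X$ to a neighbour of $W_{p+1}\in\Y$. For $p=0$, permutations of $N$ suffice.
\end{proof}

Let $s$ be the largest integer such that $\F$ is not invariant under the transposition $(s\ s+1)$. Then $s\ge t+3$, and whether $F\in\F$ depends only on $F\cap[s]$. We call $[s+1,n]$ the \emph{tail}. For $E\subseteq[s-1]$, let
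\[
\partial(E)=\{F\in\tbinom{[n]}k:F\cap[s]=E\cup\{s\}\},\qquad\partial^+(E)=\{F\in\tbinom{[n]}k:F\cap[s]=E\}.
\]
Call $E$ \emph{critical} if both families are non-empty, $\partial(E)\subseteq\F$ and $\partial^+(E)\cap\F=\emptyset$. Critical sets exist by the choice of $s$. For a collection $\D$ of critical sets, let $\partial(\D)$ and $\partial^+(\D)$ be the corresponding unions. Let $\partial$ be the union of $\partial(E)$ over all critical $E$. Two critical sets $E,E'$ are \emph{linked} if $E\cup E'=[s-1]$ and $|E\cap E'|=t-1$. In that case $|E|+|E'|=s+t-2$.

\begin{lemma}\label{lem:bd}
Let $E$ be critical and let $G\in\partial^+(E)$.
\begin{enumerate}[\rm(i)]
\item If $F\in\F$ and $|F\cap G|<t$, then $F\in\partial(E')$ for some $E'$ linked to $E$, and $F\cap G$ avoids the tail.
\item If $E'$ is critical, $G'\in\partial^+(E')$ and $|G\cap G'|<t$, then $E'$ is linked to $E$.
\item $E\ne[s-1]$, and $E$ is linked to some other critical set.
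\item If $F\in\partial(E)$ and $F\le F'\in\F$, then $F'\in\partial$ and $|F'\cap[s]|=|F\cap[s]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every tail point $z\in G$, the set $G_z=G-z+s$ lies in $\F$. Since $|F\cap G_z|\ge t$, we get $s\in F$, $z\notin F$ and $|F\cap G|=t-1$. If some $x\in[s-1]$ were outside $F\cup G$, then $F-s+x\in\F$ would meet $G_z$ in only $t-1$ points. Finally, $F-s+z$ meets $G_z$ in $t-1$ points, so it is not in $\F$. Thus $E'=F\cap[s-1]$ is critical and linked to $E$.

(ii) Apply (i) to $F=G'-z+s$, where $z$ is a tail point of $G'$.

(iii) If $[s-1]$ were critical, then $[k+1]\setminus\{s\}\notin\F$, although this set is $\le W_0$. The second assertion follows from (i), because $G$ cannot be added to $\F$.

(iv) Let $j=|E|+1$. Consider a $k$-set that has fewer than $j$ points in $[s]$ and whose $j-1$ smallest points form a set $\ge E$. It is $\ge$ the least member of $\partial^+(E)$, so it is not in $\F$. Hence $F'$ has at least $j$ points in $[s]$. As $F'\ge F$, it has exactly $j$, and the largest is $s$. The same observation shows that $F'-s+z\notin\F$ for tail points $z\notin F'$.
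\end{proof}

Let $\D$ and $\D'$ be collections of critical sets such that no two members of $\D$ are linked, and $\D'$ contains every set linked to a member of $\D$. By (i)--(iii), the family $(\F\setminus\partial(\D'))\cup\partial^+(\D)$ is $t$-intersecting. By Fact~\ref{fact:W} and optimality,
\begin{equation}\label{eq:exch}
\partial(\D')\cap\W=\emptyset\quad\Longrightarrow\quad|\partial^+(\D)|\le|\partial(\D')|.
\end{equation}

\begin{lemma}\label{lem:free}
If $\partial\cap\W=\emptyset$, then the graph of linked pairs has no bipartite component, and $s=t+2\rho$ for an integer $\rho\le\min\{d,\theta\}$.
\end{lemma}

\begin{proof}
Suppose that a component is bipartite, with classes $\D$ and $\D'$. Their members have sizes $i-1$ and $j-1$, respectively, where $i+j=s+t$. Since $n-s-k+i=k-j+u$ and $u\ge2$,
\[
\frac{|\partial^+(\D)|\,|\partial^+(\D')|}{|\partial(\D)|\,|\partial(\D')|}=\frac{k-j+u}{k-i+1}\cdot\frac{k-i+u}{k-j+1}>1.
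\]
This contradicts~\eqref{eq:exch} applied to $(\D,\D')$ and to $(\D',\D)$.

So every component has an odd cycle. Hence $s=t+2\rho$, and all critical sets have size $t+\rho-1$. In particular $e:=d-\rho\ge0$. For $x\in[s-1]$, apply~\eqref{eq:exch} with $\D$ the critical sets that avoid $x$ and $\D'$ those that contain $x$. Summing over $x$ gives
\[
\rho\binom{u+2e}{e+1}\le(t+\rho-1)\binom{u+2e}{e}.
\]
That is, $\rho(u+e)\le(t+\rho-1)(e+1)$, which is equivalent to $\rho\le\theta$.
\end{proof}

\begin{lemma}\label{lem:hit}
If $\partial\cap\W\neq\emptyset$, then either $\F$ is listed, or $W_{d-1}\in\partial$ and $\F\subseteq\A_{d-1}\cup\A_d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bd}(iv), some witness lies in $\partial$. It contains $s$, and by (iii) it does not contain $[s]$. We start with an observation. Suppose that $W_r\in\partial$, where $0\le r\le d-1$. Then $s\ge t+2r+1$, and $W_r$ misses exactly $r+1$ points of $[s]$. By~\eqref{eq:wit} and (iv), so does every member of $\F\setminus\A_r$. Hence
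\begin{equation}\label{eq:out}
\text{every $F\in\F\setminus\A_r$ has $t+r-1$ points in $[t+2r]$ and contains $[t+2r+1,s]$.}
\end{equation}
Put $\ell=n-k-2=u+d-2$. There are five cases.

\case1 $V_d\in\partial$. Then $s=k$ or $s=t+2d+1$. If $s=k$, then $W_1-(k+2)+n$ is a member of $\F$ that is $\ge V_d$ and has only $k-2$ points in $[s]$. This contradicts (iv). If $s=t+2d+1$, then the critical set $V_d\setminus\{s\}$ is linked to a critical set of size $k$, which is impossible.

\case2 $V_0\in\partial$ and $s=k+2$. Call a member of $\F$ \emph{outer} if it does not contain $[t]$. By~\eqref{eq:wit} and (iv), all outer members lie in $[k+2]$. Let $Y=[t+1,k+2]$ and $D=\binom\ell{d-1}\ge d$. Let $I$ be the number of $k$-sets that contain $[t]$ and at least two points of $Y$. Put
\[
\omega=I+(d+2)t+\tbinom t2,\qquad\text{and note that}\qquad|\J|=I+dD+2t.
\]
If an outer member misses two points of $[t]$, then every non-outer member has at least two points in $Y$, so $|\F|\le\omega$. Otherwise, let $w$ be the number of points of $Y$ that are missed by some outer member. These include $k+1$ and $k+2$. A non-outer member meets $Y$, and it cannot meet $Y$ in just one of these $w$ points. So $|\F|\le I+(d+2-w)D+wt$.

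Suppose that $\omega<|\J|$. Then $D>t$, and $|\F|\ge m\ge|\J|$ forces the second alternative with $w=2$. So $\F=\J$. Then $|\J|\ge|\K|$, so $d\ne3$ and $\F$ is listed.

Suppose that $\omega\ge|\J|$. Then $|\F|\le\omega$ in both alternatives. Moreover $dt+\binom t2\ge dD\ge d^2$, so $t>d/2$. The family
\[
\E=\tbinom{[k+2]}k\cup\{F\in\A_1:|F\cap[k+2]|\ge t+2\}
\]
is stable, $t$-intersecting and contains all witnesses. The number $\omega$ counts the $k$-subsets of $[k+2]$ together with the sets counted by $I$. Sorting the sets by the size of their intersection with $[t+3,k+2]$, we find
\[
|\E|-\omega=\sum_{j=1}^{d-2}\left(t\binom dj-\binom d{j+1}\right)\binom\ell{d-1-j}>0.
\]
This contradicts the optimality of $\F$.

\case3 $V_0\in\partial$ and $s\le k$. Then $W_0\cap[s]=V_0\cap[s]$, so $W_0\in\partial$ and~\eqref{eq:out} holds with $r=0$. A member that contains $[t]$ meets $[t+1,s]$, since otherwise a permutation of the tail would make it meet $W_0$ in $t-1$ points. So $\F=\G_{s-t}$, where $3\le s-t\le d$. If $d=3$, this family is listed. Let $d\ge4$, and take the largest $y\in[3,d]$ for which $\G_y$ is optimal. We derive a contradiction.

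Let $\E$ consist of the $k$-sets that contain $[t]$ and either meet $\{t+1,t+2\}$ or contain $\{t+3,t+4\}$, together with the $k$-sets that have $t-1$ points in $[t]$, contain $\{t+1,t+2\}$ and meet $\{t+3,t+4\}$. This family is $t$-intersecting and contains $\W$, and $|\E|+|\G_4|=2|\G_3|$. So if $\G_3$ is optimal, then so is $\G_4$. Hence $y\ge4$.

Put $\nu=n-t-y$. By~\eqref{eq:G}, the inequality $|\G_y|\ge|\G_{y-1}|$ reads
\begin{equation}\label{eq:y}
\binom\nu{d-1}\ge t\binom\nu{d+2-y}.
\end{equation}
Suppose that $y<d$. Multiply the left side by $(\nu-d+1)/\nu$ and the right side by the smaller number $(d+2-y)/\nu$. We get $\binom{\nu-1}{d-1}>t\binom{\nu-1}{d+1-y}$, that is, $|\G_{y+1}|>|\G_y|$, a contradiction. If $y=d$, then $\nu=\ell+2$, and~\eqref{eq:y} becomes $\binom\ell{d-2}\ge t(d-1)(u+1)/2$. Since $(d-1)(u+1)-2\ell=(d-3)(u-1)>0$, we get $|\J|-|\G_d|=\binom\ell{d-2}-t\ell>0$, again a contradiction.

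\case4 $W_r\in\partial$, where $1\le r\le d-1$ and $s\ge t+2r+2$. By~\eqref{eq:out}, $\F\subseteq\A_r\cup\A_{r+1}$. If $r=d-1$, we are done. Otherwise, Lemma~\ref{lem:two} shows that $\F\setminus\A_r=\{W_r\}$ or $\F\setminus\A_{r+1}=\{W_{r+1}\}$. So $\F$ is $\B_r$ or $\B_{r+1}$.

\case5 The only witness in $\partial$ is $W_r$, where $1\le r\le d-1$ and $s=t+2r+1$. By (iv), a member of $\partial\cap\W$ is $\le W_r$ and has $t+r$ points in $[s]$, one of which is $s$. So it lies outside $\A_r$ and equals $W_r$. Let $\D$ and $\D'$ be the collections of critical sets of sizes $t+r-1$ and $t+r$, respectively. Members of either are linked only to members of the other, and $W_r\in\partial(\D)$. Put $e=d-r$, and let $w=u+2e-1$ be the size of the tail. By~\eqref{eq:exch}, $|\D|\binom w{e+1}\le|\D'|\binom w{e-1}$, so
\[
\frac{|\D'|}{|\D|}\ge\frac{(w-e+1)(w-e)}{(e+1)e}>\frac{w-e}e.
\]
Add to $\F$ the members of $\partial^+(\D')$ that contain $s+1$, and delete the members of $\partial(\D)$ that do not. By (i) and (ii), the new family is $t$-intersecting. It contains $\W$, because $s+1\in W_r$. The size has changed by $|\D'|\binom{w-1}{e-1}-|\D|\binom{w-1}e>0$, a contradiction.
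\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Suppose that $\F$ is not listed. Then $\F^*$ is also stable, optimal and not listed.

Assume first that $\F\subseteq\A_0\cup\A_1$. Since $s\ge t+3$, every critical set contains $[t]$ or has at least $t+1$ points in $[t+2]$. Two sets of the same kind are not linked, so the graph of linked pairs is bipartite. By Lemmas~\ref{lem:free} and~\ref{lem:hit}, $W_{d-1}\in\partial$. But the corresponding critical set contains $[t+1]$, so it is of both kinds and is linked to nothing. This contradicts Lemma~\ref{lem:bd}(iii).

Thus $\F\nsubseteq\A_0\cup\A_1$ and, dually, $\F\nsubseteq\A_{d-1}\cup\A_d$. Lemma~\ref{lem:hit} now gives $\partial\cap\W=\emptyset$, and so $s=t+2\rho$ with $\rho\le\theta$.

The same applies to $\F^*$, for which $\theta$ is replaced by $d+1-\theta$. So the value of $s$ for $\F^*$ is $u+2\rho^*$, where $2\le\rho^*\le\min\{d,d+1-\theta\}$. This means that $\F$ is invariant under all permutations of $[t+2p]$, where $p=d-\rho^*$. As $\rho\le\theta\le p+1$, it is also invariant under all permutations of $[t+2p+3,n]$. This contradicts Fact~\ref{fact:sym}.
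\end{proof}

\section{Undoing the shifts}

We again allow all $d\ge2$. The following proposition completes the proof.

\begin{proposition}\label{prop:undo}
If $\F$ is optimal and $S_{ij}(\F)$ is classical or listed, then $\F$ is listed.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that listed families are $t$-intersecting and not classical. Suppose that some optimal family is not listed, and choose one, $\F$, that minimizes $\sum_{F\in\F}\sum_{x\in F}x$. By Proposition~\ref{prop:stable}, we have $S_{ij}(\F)\ne\F$ for some $i<j$. By minimality, $S_{ij}(\F)$ is classical or listed. This contradicts Proposition~\ref{prop:undo}.
\end{proof}

We now prove Proposition~\ref{prop:undo}. Write $S=S_{ij}$. Duality takes shifts to shifts, so it suffices to treat the two situations below.

\subsection{The family $S(\F)$ lies in a copy of $\A_0$ or $\h$, or $d\ge3$ and it is a copy of $\K$}

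\begin{fact}\label{fact:core}
For every $t$-set $T$, more than $t$ members of $\F$ fail to contain $T$.
\end{fact}

\begin{proof}
Suppose not. If $G\in\F$ misses $c\ge1$ points of $T$, then $|G\setminus T|=d+c$, and each member containing $T$ meets every $(d+1)$-subset of $G\setminus T$. If at most one $(d+1)$-set arises in this way, then $\F$ lies in a copy of $\A_0$ or $\h$. So two distinct sets $X,X'$ arise. Fix $x\in X\setminus X'$. Among the $k$-sets containing $T$, there are $\binom{n-k-1}d$ that avoid $X$, and $\binom{n-k-2}{d-1}$ that contain $x$ and avoid $X'$. By~\eqref{eq:J}, $|\F|\le|\J|-t<m$, a contradiction.
\end{proof}

Let $T$ be the image of $[t]$ in the given copy. If $i,j\in T$, then the copy is invariant under $(i\,j)$, so it contains $\F$ and we are done. Otherwise, choose a $(t-1)$-set $T_0\subseteq T\setminus\{i,j\}$, and let
\[
\cL=\{F\setminus T_0:T_0\subseteq F\in\F\}.
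\]
This is an intersecting $(d+1)$-uniform family on $u+2d+1>2(d+1)$ points. The family obtained in the same way from $S(\F)$ is $S(\cL)$. For a member $G\in\F$ that misses $c\ge1$ points of $T_0$, put $Y=G\setminus T_0$. Then
\begin{equation}\label{eq:Y}
|Y|=d+1+c\qquad\text{and}\qquad|L\cap Y|\ge c+1\quad\text{for all }L\in\cL.
\end{equation}

Suppose first that $S(\F)$ lies in a copy of $\A_0$ or $\h$. Then at most $t-1$ members of $\F$ fail to contain $T_0$. By Fact~\ref{fact:core}, every point of the ground set of $\cL$ is missed by at least two members of $\cL$. So $\cL$ lies in no star and in no Hilton--Milner family. If Theorem~\ref{thm:HK} applies to $\cL$, then $|\cL|\le|\J|-2t+2$, and $|\F|\le|\J|-t+1<m$, a contradiction.

Otherwise $d=2$, and there is a triple $X$ that meets every member of $\cL$ in at least two points. As $\F$ lies in no copy of $\A_1$, some $G\in\F$ has at most $t$ points in $T_0\cup X$. This $G$ misses $c\ge1$ points of $T_0$, and $|Y\cap X|\le c+1$. If $c\ge2$, then~\eqref{eq:Y} gives $|\cL|\le\binom53=10$. If $c=1$, then at most one pair in $X$ lies inside $Y$. Such a pair is in at most $u+3$ members of $\cL$, and by~\eqref{eq:Y} any other pair in $X$ is in at most three. In both cases $|\cL|\le u+9$. So $|\F|\le t+u+8<2t+2u+6=|\J|$, a contradiction.

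Now suppose that $d\ge3$ and $S(\F)$ is a copy of $\K$. We use~\cite[Lemma 3.1]{HK}, which implies the following: if $t=1$, $k\geq4$, $n>2k$, and a shift of an intersecting family is a copy of $\J$ or of $\G_{k-1}$, then the family itself is such a copy. So $\cL$ is isomorphic to $S(\cL)$. After relabelling, $T_0=[t-1]$, and $\F$ and $\K$ have the same members containing $T_0$.

Let $G\in\F$ miss $c\ge1$ points of $T_0$. For $x\in[t+1,k]$, the family $\cL$ contains all $(d+1)$-sets through $\{t,x\}$. One of them meets $Y$ in only $\max\{|\{t,x\}\cap Y|,\,c+1-u\}$ points. So~\eqref{eq:Y} gives $c=1$ and $[t,k]\subseteq Y$. If $d=3$, this means that $G\in\G_3$. If $d\ge4$, then $\cL$ also contains all $(d+1)$-sets through $\{t,k+1,k+2\}$, so $Y$ contains $k+1$ or $k+2$, and $G\in\J$. Hence $\F=\K$.

\subsection{For some $1\le r\le d-1$, the family $S(\F)$ lies in a copy of $\A_r$ or is a copy of $\B_r$}

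Let $\A=\{F:|F\cap M|\ge t+r\}$ be the relevant copy of $\A_r$, where $|M|=t+2r$, and put $e=d-r$. In the second case, let $W$ be the only member of $S(\F)\setminus\A$. Since $\F$ is not classical, $\F\nsubseteq\A$.

Suppose that $i\notin M$ or $j\in M$. Then the shift does not increase the intersection of any set with $M$. So every member of $\F\setminus\A$ is mapped to $W$. Hence there is exactly one such member, and it has $t+r-1$ points in $M$. Therefore $\F$ is a copy of $\B_r$.

From now on, $i\in M$ and $j\notin M$. Let $\A'=(i\,j)\A$, $M_0=M\setminus\{i\}$ and $N_0=[n]\setminus(M\cup\{j\})$. Then $|M_0|=t+2r-1$ and $|N_0|=u+2e-1$. Let $\Gamma$ be the graph on $\binom{M_0}r\times\binom{N_0}e$ in which two pairs are adjacent if they are disjoint in both coordinates. It is regular of degree
\[
\delta=\binom{t+r-1}r\binom{u+e-1}e.
\]

\begin{lemma}\label{lem:conn}
The graph $\Gamma$ remains connected after deleting fewer than $\delta$ vertices, and also after deleting one vertex together with all its neighbours.
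\end{lemma}

\begin{proof}
Since $t,u\ge2$, two vertices that differ by exchanging one point in one coordinate have a common neighbour. So $\Gamma$ is connected. It is also edge-transitive. The first assertion now follows from the theorem of Watkins~\cite{Wat} that the vertex connectivity of a finite connected edge-transitive graph equals its minimum degree.

Let $\Gamma'$ be obtained by deleting $(R_0,Z_0)$ and its neighbours. Let $(R,Z)\in\Gamma'$ with $R\ne R_0$ and $Z\ne Z_0$. Obtain $R'$ from $R$ by replacing a point of $R\setminus R_0$ with a point of $R_0\setminus R$. Then $(R',Z)\in\Gamma'$. The vertices $(R,Z)$ and $(R',Z)$ have a common neighbour whose second coordinate meets $Z_0$. This neighbour is not $(R_0,Z_0)$, since it is adjacent to $(R,Z)$, and so it lies in $\Gamma'$. Repeating the step, we join $(R,Z)$ to $(R_0,Z)$ in $\Gamma'$. Symmetrically, we join it to $(R,Z_0)$.

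It follows that, for all $R\ne R_0$ and $Z\ne Z_0$, the vertices $(R_0,Z)$ and $(R,Z_0)$ lie in the same component of $\Gamma'$. Indeed, they are joined through $(R,Z)$ if that vertex is in $\Gamma'$, and they are adjacent otherwise. This component contains all of $\Gamma'$.
\end{proof}

For a vertex $v=(R,Z)$, let $v_i=(M_0\setminus R)\cup Z\cup\{i\}$ and $v_j=(M_0\setminus R)\cup Z\cup\{j\}$. The sets $v_i$ form $\A\setminus\A'$, and the sets $v_j$ form $\A'\setminus\A$. If $v$ and $v'$ are adjacent, then $|v_i\cap v'_j|=t-1$. Hence there is no edge between the disjoint sets
\[
\cP=\{v:v_i\in\F,\ v_j\notin\F\}\qquad\text{and}\qquad\cQ=\{v:v_j\in\F,\ v_i\notin\F\}.
\]
Moreover, $\cP\cup\cQ=\{v:v_i\in S(\F),\ v_j\notin S(\F)\}$.

Suppose that $S(\F)\subseteq\A$. Then $\F\subseteq\A\cup\A'$, and $\F$ never contains both $v_i$ and $v_j$. As $\F$ is not classical, both $\cP$ and $\cQ$ are non-empty. By Lemma~\ref{lem:conn}, at least $\delta$ vertices lie outside $\cP\cup\cQ$. So $|\F|\le|\A|-\delta<|\B_r|$ by~\eqref{eq:B}, a contradiction.

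Finally, suppose that $S(\F)$ is a copy of $\B_r$. Put $R_W=M\setminus W$ and $Z_W=W\setminus M$. These sets have sizes $r+1$ and $e+1$. For $v=(R,Z)$, we have $v_i\notin S(\F)$ exactly when $R\cap R_W=Z\cap Z_W=\emptyset$, and $v_j\in S(\F)$ exactly when $v_j=W$. If $i\in R_W$ and $j\in Z_W$, then the vertices outside $\cP\cup\cQ$ are $(R_W\setminus\{i\},Z_W\setminus\{j\})$ and its neighbours. Otherwise, there are fewer than $\delta$ vertices outside $\cP\cup\cQ$. By Lemma~\ref{lem:conn}, $\cP$ or $\cQ$ is empty. Replacing $\F$ by $(i\,j)\F$ does not change $S(\F)$, so we may assume that $\cQ=\emptyset$.

Let $G\in\F\setminus\A$. If $G=v_j$ for some $v$, then $v_i\in\F$, so the shift fixes $G$. Otherwise $G\notin\A\cup\A'$. In both cases the image of $G$ lies outside $\A$, so it is $W$. Hence $G$ is unique, and either $G=W$, or $i\in W$, $j\notin W$ and $G=W-i+j$. In the latter case, choose $v=(R,Z)$ with $|R\cap R_W|=1$ and $Z\cap Z_W=\emptyset$. Then $v\in\cP$ and $|v_i\cap G|=t-1$, which is impossible. So $G=W$ and $\F=S(\F)$. This proves Proposition~\ref{prop:undo}.

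\section{Proofs of the corollaries}

We use~\eqref{eq:sizes} with $p=0$. Here $\alpha=t$, $\beta=(u+d-1)/d$, $Q=\binom{u+2d-2}{d-1}$ and $b=\binom{u+d-2}{d-1}$. We have
\[
|\h|=c_0+t+\beta(Q-b),\qquad|\B_1|=c_0+1+t(Q-b),\qquad|\J|=|\h|-b+t.
\]
The number $Q-b$ counts the $(d-1)$-subsets of a $(u+2d-2)$-set that meet a fixed $d$-set. So
\begin{equation}\label{eq:Qb}
Q-b\ge d\binom{u+d-2}{d-2}=\frac{d(d-1)}u\,b,\qquad\text{and in particular}\qquad Q-b\ge d.
\end{equation}

\begin{lemma}\label{lem:cmp}
If $d\ge3$, then $|\K|<\max\{|\h|,|\B_1|\}<\max\{|\A_0|,|\A_1|\}$.
\end{lemma}

\begin{proof}
The second inequality holds because $b\ge2$ and $|\h|\le c_0+\max\{t,\beta\}(Q-b+1)$.

Let $d\ge4$. If $b>t$, then $|\J|<|\h|$. Otherwise $t\ge b\ge u+d-2\ge3\beta-1>\beta$, and
\[
|\B_1|-|\J|=(t-\beta)(Q-b)+1+b-2t\ge t+b+1-3\beta>0.
\]
Let $d=3$ and $w=u+4\ge6$. Then $|\h|-|\G_3|=(w-2)(\frac{w-3}2-t)$. If this is not positive, then
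\[
|\B_1|-|\G_3|=1+t(2w-5)-\binom{w-1}2\ge\frac{(w-3)(w-5)}2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AK}]
The stable families $\h$ and $\h^*$ contain every $W_r$, so they lie in no copy of a Frankl family. A family that lies in no copy of a Frankl family either lies in a copy of $\h$ or $\h^*$, or is not classical. Now apply Theorem~\ref{thm:main}, together with Lemma~\ref{lem:cmp} and its dual.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HK}]
For $r\ge2$, the stable family $\A_r$ contains $V_0$ and $W_1$, so it lies in no copy of $\A_0$, $\A_1$ or $\h$. By Theorem~\ref{thm:main}, it remains to discard $\B_r$ $(r\ge2)$, $\h^*$ and $\K^*$. We have $|\B_r|<|\A_r|$. If $d\ge3$, then the dual of Lemma~\ref{lem:cmp} shows that $|\h^*|$ and $|\K^*|$ are less than $\max\{|\A_{d-1}|,|\A_d|\}$. If $d=2$, then $\K^*=\K$ and $|\h^*|=3t+u+6$. This is less than $|\K|=2t+2u+6$ when $t<u$, and less than $|\A_2|=\binom{t+4}2$ when $t\ge u$.

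Now let $n\ge6kt$. Then $u\ge2dt$ and $\theta<1$, so $|\A_r|\le|\A_2|$ for $r\ge2$. If $d=2$, then $\B_1=\J$. If $d\ge3$, then $\beta-\frac u{d(d-1)}\ge\frac u{2d}\ge t$, and~\eqref{eq:Qb} gives
\[
|\J|-|\B_1|\ge\Big(\beta-t-\frac u{d(d-1)}\Big)(Q-b)+2t-1>0.
\]
Finally, let $c=\min\{t,d\}$, so that $ck\ge td$. Count the members of $\J$ that contain $[t]$ and exactly one point of $[t+1,t+c]$. This gives
\[
|\J|\ge c\binom{n-t-c}{d-1}\ge\frac{c(n-k)}{d-1}\Big(1-\frac{(c-1)(d-2)}{n-t-2}\Big)\binom{n-t-2}{d-2}\ge\frac{11t^2}2\cdot\frac34\binom{n-t-2}{d-2}.
\]
The last expression exceeds $\binom{t+4}2\binom{n-t-2}{d-2}\ge|\A_2|$. Since $|\K|\ge|\J|$, we are done.
\end{proof}

\section{Concluding remarks}

For $t=1$, several further levels of the hierarchy of maximal intersecting families are known for all $n>2k$~\cite{HP,Kup}. For $t\ge2$, the levels below Theorem~\ref{thm:main} are known only for large $n$~\cite{CLW,WL}, and we have not determined them. The argument of Section~2 relies on the fact that a stable family avoids the excluded families exactly when it contains a short list of witnesses. It may therefore extend to longer lists of excluded families.

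It would also be interesting to find, for all parameters, the largest $t$-intersecting family from which at least $g$ members must be deleted to obtain a subfamily of a copy of a Frankl family. Corollary~\ref{cor:AK} is the case $g=1$.

\end{document}
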